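\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kr}{Krzy\.{z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\title{Full Degree Extremals for the \kr\ Problem,\\ Without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: Agler and McCarthy deduced from their entropy conjecture that an
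extremal function of full degree for the \kr\ problem has the conjectured form.
We give a short elementary proof of this conclusion that uses no entropy
inequality and that applies to local maxima as well.

\section{Introduction}

Write $\D$ for the unit disk, $\T$ for the unit circle, and $\hat f(k)$ for the
coefficient of $z^k$ in the Taylor series of $f$ at $0$. Let $\Omega$ be the
class of holomorphic functions on $\D$ with $0<|f|<1$. Fix $n\ge1$, and call
$f\in\Omega$ {\em extremal} if it maximizes $|\hat f(n)|$ over $\Omega$.
The \kr\ conjecture \cite{krz} can be stated as follows.

\begin{conjecture}
\label{conk}
Every extremal function has the form
\begin{equation}
\label{eqform}
f(z)=\zeta\exp\Big(\frac{z^n+\omega}{z^n-\omega}\Big),
\qquad \zeta,\omega\in\T .
\end{equation}
Consequently $|\hat f(n)|\le 2/e$ throughout $\Omega$.
\end{conjecture}

Let $\RR_m$ consist of the functions
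\begin{equation}
\label{eqg}
g(z)=ia+\sum_{\ell=1}^m w_\ell\,\frac{\tau_\ell+z}{\tau_\ell-z}
\end{equation}
with $a$ real, $w_\ell>0$, and $\tau_1,\dots,\tau_m$ distinct points of $\T$.
It is known \cite{hsz} that an extremal function equals $e^{-g}$ with
$g\in\RR_m$ for some $m\le n$. When $m=n$ we say it has {\em full degree}.

The main theorem of J.~Agler and J.~McCarthy \cite{am} says that an extremal
function of full degree has the form \eqref{eqform}, provided that the
following entropy conjecture holds. Integrals and norms are taken with respect
to normalized Lebesgue measure on $\T$.

\begin{conjecture}
\label{cone}
If a non-constant polynomial $p$ has all its zeros on $\T$ and $\int|p|^2=1$,
then $\int|p|^2\log|p|^2\ge1-\log2$. Equality requires that only the constant
and leading coefficients of $p$ be non-zero.
\end{conjecture}

We shall prove their theorem directly, and with this proviso removed.

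\begin{theorem}
\label{thmmain}
Let $f=e^{-g}$ with $g\in\RR_n$. Suppose that $f$ is extremal, or merely that
it is a local maximum of $|\hat f(n)|$ on $\Omega$ in the topology of locally
uniform convergence. Then $f$ has the form \eqref{eqform}.
\end{theorem}

The idea is to write $g$ as a quotient $r/\g$ of polynomials and to move $r$
and $\g$ along straight lines. This variation is set up in
Section~\ref{secpre}. In Section~\ref{secloc} we differentiate it twice, which
gives one equation and one inequality. In Section~\ref{secproof} a summation by
parts shows that these force $r$ and $\g$ to be binomials. No result from the
literature on either conjecture is needed. Section~\ref{secent}, which is not
part of the proof, applies the same argument to a question left open in
\cite{am}.

\section{History of the problem}

J.~Hummel, S.~Scheinberg and L.~Zalcman \cite{hsz} settled
Conjecture~\ref{conk} for $n=3$, and showed that \eqref{eqform} is, after
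normalization, a strict local maximum for every $n$. Theorem~\ref{thmmain} says
that there are no other local maxima of full degree. For the cases $n\le5$ and
other early work, see \cite{msuv}. Computer-assisted proofs for $n=6$ and $n=7$
are given by F.~Wikstr\"om \cite{wik} and X.~Xie \cite{xie}.

The proof in \cite{am} uses Pick's theorem and the truncated shift to express
the extremal coefficient through the entropy of a polynomial. The shortest
version of this reduction that we know is Xie's \cite[Sections 2 and 3]{xie}.
Both versions leave the decisive estimate, and its case of equality, to
Conjecture~\ref{cone}. That conjecture was proved by J.~Lei and T.~Zhang
\cite{lz}, and again by Zhang \cite{zb}. The argument below takes the place of
both the reduction and the entropy inequality.

A recent preprint of Zhang \cite{zk} proves Conjecture~\ref{conk} by excluding
$m<n$ and then quoting \cite{am} and \cite{lz} for $m=n$.
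Theorem~\ref{thmmain} can be used for that last step; we have nothing to add
about $m<n$. Zhang also reports a claimed proof of Conjecture~\ref{conk} by
Mira, which we have not seen.

Several of our ingredients have antecedents. Formula \eqref{eqpoi} and the
critical point equation \eqref{eqfirst} are in \cite{am}, though we derive the
latter differently. Inequality \eqref{eqsecond} is the analogue of a second
order condition for the entropy found in \cite[Section 8]{am}. The device of
differentiating the critical point equation also occurs there, and in the phase
identity of MacDonald and Stupin (see \cite[Section 2.2]{xie}). Second
variations are used for another purpose in \cite{zk}. Summing inequalities for
truncated series against decreasing weights is a classical method of
Rogosinski and Goluzin \cite[Chapter 6]{dur}; compare also \cite{lz}. The step
we believe to be new is Lemma~\ref{lemrigid}, which shows that the first and
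second order conditions already determine $f$.

\section{Preliminaries}
\label{secpre}

Let $\PP\subset L^2(\T)$ be the space of polynomials of degree at most $n$.
For $h$ holomorphic near $0$, let $P_jh$ be its Taylor polynomial of order $j$,
and for $x\in\PP$ put $\la h,x\ra=\la P_nh,x\ra$. Write $h_1\sim h_2$ when
$P_nh_1=P_nh_2$. This relation is preserved by products, by exponentiation, by
the operator $z\,d/dz$, and by division by a function that is non-zero at $0$.

The self-inversive polynomials form the real vector space
\[
V=\{x\in\PP:\ \hat x(n-k)=\overline{\hat x(k)}\ \text{ for }0\le k\le n\}.
\]
Equivalently, $x\in V$ when $e^{-in\theta/2}x(e^{i\theta})$ is real for all
$\theta$. Inner products of elements of $V$ are real, and $\PP=V\oplus iV$ is
an orthogonal decomposition for $\Re\la\cdot,\cdot\ra$. By the definition of
$V$,
\begin{equation}
\label{eqcoef}
\widehat{hx}(n)=\la h,x\ra\quad(x\in V),\qquad
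\widehat{hy}(n)=-\la h,y\ra\quad(y\in iV).
\end{equation}

Now let $g\in\RR_n$ be given by \eqref{eqg}. For $\tau\in\T$ and $x\in\PP$, the
expansion $\frac{\tau+z}{\tau-z}=1+2\sum_{k\ge1}\bar\tau^kz^k$ gives
\[
\Re\Big\la\frac{\tau+z}{\tau-z}\,x,\,x\Big\ra
=\sum_k|\hat x(k)|^2+2\Re\sum_{j<k}\tau^{j-k}\hat x(j)\overline{\hat x(k)}
=|x(\tau)|^2 .
\]
Hence
\begin{equation}
\label{eqpoi}
\Re\la gx,x\ra=\sum_{\ell=1}^n w_\ell\,|x(\tau_\ell)|^2,\qquad x\in\PP .
\end{equation}
Choose $\sigma_\ell$ with $\sigma_\ell^2=-\tau_\ell$, and set
\[
\g(z)=\prod_{\ell=1}^n(\sigma_\ell+\bar\sigma_\ell z),\qquad r=g\g .
\]
Then $\g\in V$, and its zeros are $\tau_1,\dots,\tau_n$. So $r\in\PP$, and
since $g$ is purely imaginary on $\T$ away from its poles, $r\in iV$.

\begin{lemma}
\label{lemvar}
Let $x\in V$ and $y\in iV$. For all small real $s$, the function
\[
f_s=\exp\Big(-\frac{r+sy}{\g+sx}\Big)
=e^{-g}\exp\Big(s\,\frac{gx-y}{\g+sx}\Big)
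\]
belongs to $\Omega$.
\end{lemma}

\bp
The polynomial $\g+r=\g(1+g)$ has no zeros in $\overline{\D}$, because
$\Re g\ge0$ there away from the poles, and $r(\tau_\ell)\ne0$. So for small $s$,
\[
B_s=\frac{(\g+sx)-(r+sy)}{(\g+sx)+(r+sy)}
\]
is holomorphic on $\overline{\D}$, and $|B_s(0)|<1$ because $\Re g(0)>0$. As
$\g+sx\in V$ and $r+sy\in iV$, we have $|B_s|=1$ on $\T$. By the maximum
principle $|B_s|<1$ on $\D$. Thus $(r+sy)/(\g+sx)=(1-B_s)/(1+B_s)$ is
holomorphic with positive real part on $\D$.
\ep

\section{Two conditions at a local maximum}
\label{secloc}

\begin{prop}
\label{proploc}
Let $f=e^{-g}$ be as in Theorem~\ref{thmmain}, with $\hat f(n)\ge0$. Then
\begin{equation}
\label{eqfirst}
e^{-g}\sim c\g^2\quad\text{for some }c>0,
\end{equation}
and
\begin{equation}
\label{eqsecond}
\Re\la gx,x\ra\le2\|x\|^2\quad\text{for all }x\in\PP .
\end{equation}
\end{prop}

\bp
For any $x\in V$ and $y\in iV$, the functions $f_s$ of Lemma~\ref{lemvar} tend
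to $f$ locally uniformly as $s\to0$. So the smooth function
$\phi(s)=\Re\hat f_s(n)$ has a local maximum at $0$.

Let $p=P_n(f/\g)$. The derivative of $f_s$ at $s=0$ is
$f\,(gx-y)/\g\sim gpx-py$, so by \eqref{eqcoef},
\[
0=\phi'(0)=\Re\la gp,x\ra+\Re\la p,y\ra .
\]
Taking $x=0$ and $y$ arbitrary shows that $p\in V$. Taking $x=p$ and $y=0$ then
shows, by \eqref{eqpoi}, that $p$ vanishes at all $n$ points $\tau_\ell$. Hence
$p=c\g$ for a constant $c$, that is, $f\sim c\g^2$. Since
$c\|\g\|^2=\hat f(n)\ge0$ and $f(0)\ne0$, we have $c>0$.

Next, given $x\in V$, write $P_n(gx)=v+y$ with $v\in V$ and $y\in iV$, and use
this $y$ in the variation. Then
\[
f_s\sim c\g^2\exp\Big(\frac{sv}{\g+sx}\Big)
=c\Big(\g^2+s\,v\g+s^2\big(\tfrac12v^2-vx\big)\Big)+O(s^3),
\]
uniformly for $z$ near $0$. By \eqref{eqcoef}, the condition $\phi''(0)\le0$
reads $\|v\|^2\le2\la v,x\ra$. Therefore
\[
0\le\|v-2x\|^2\le4\|x\|^2-2\la v,x\ra=4\|x\|^2-2\Re\la gx,x\ra ,
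\]
which is \eqref{eqsecond} for $x\in V$. A general element of $\PP$ is
$x=x_1+ix_2$ with $x_1,x_2\in V$, and $|x|^2=|x_1|^2+|x_2|^2$ on $\T$. By
\eqref{eqpoi}, the inequality for $x$ is the sum of those for $x_1$ and $x_2$.
\ep

\section{The proof of Theorem~\ref{thmmain}}
\label{secproof}

\begin{lemma}
\label{lemrigid}
Let $\g\in V$ with $\g(0)\ne0$, let $r\in iV$, and let $g$ be holomorphic near
$0$ with $g\g\sim r$. If \eqref{eqfirst} and \eqref{eqsecond} hold, then
$\hat\g(k)=\hat r(k)=0$ for $0<k<n$, and $\Re g(0)=1$.
\end{lemma}

\bp
Logarithmic differentiation of \eqref{eqfirst} gives $zg'\g\sim-2z\g'$.
Differentiating $r\sim g\g$, we obtain
\begin{equation}
\label{eqkey}
(2-g)\,z\g'\sim-zr' .
\end{equation}

By \eqref{eqsecond}, the Hermitian form $Q(x)=\Re\la(2-g)x,x\ra$ is positive
semi-definite on $\PP$. It is not zero, since $Q(\g)=2\|\g\|^2$, so its trace
is positive. Its diagonal entries $Q(z^k)$ all equal $2-\Re g(0)$, so each of
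them is positive.

Put $Q_j=Q(P_j(z\g'))\ge0$ and
$b_k=-\Re\big(\hat r(k)\overline{\hat\g(k)}\big)$. The functions
$(2-g)P_j(z\g')$ and $(2-g)z\g'$ have the same coefficients through degree $j$,
so \eqref{eqkey} gives
\[
Q_j=\sum_{k=1}^jk^2b_k,\qquad 0\le j\le n .
\]
Because $\g\in V$ and $r\in iV$, we have $b_{n-k}=-b_k$. Summing by parts,
\[
0=\sum_{k=1}^{n-1}b_k
=\sum_{j=1}^{n-1}\Big(\frac1{j^2}-\frac1{(j+1)^2}\Big)Q_j+\frac{Q_{n-1}}{n^2}.
\]
Hence $Q_j=0$ for all $j<n$. On the other hand, if $k$ is the least positive
index with $\hat\g(k)\ne0$, then $Q_k=k^2|\hat\g(k)|^2Q(z^k)>0$. So $k=n$.

Now $z\g'=n\hat\g(n)z^n$, and \eqref{eqkey} says that $\hat r(k)=0$ for $0<k<n$
and $\hat r(n)=(g(0)-2)\hat\g(n)$. But also
$\hat r(n)=-\overline{r(0)}=-\overline{g(0)}\,\hat\g(n)$. Thus $\Re g(0)=1$.
\ep

\noindent{\sc Proof of Theorem~\ref{thmmain}: }
Multiplying $f$ by a unimodular constant changes only $a$ in \eqref{eqg}, so we
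may assume $\hat f(n)\ge0$. By Proposition~\ref{proploc} and
Lemma~\ref{lemrigid}, $g(0)=1+ia$ and, with $\alpha=\g(0)$,
\[
g(z)=\frac{r(z)}{\g(z)}
=\frac{(1+ia)\alpha-(1-ia)\bar\alpha z^n}{\alpha+\bar\alpha z^n}
=ia-\frac{z^n+\omega}{z^n-\omega},
\qquad \omega=-\frac{\alpha}{\bar\alpha}.
\]
This is \eqref{eqform} with $\zeta=e^{-ia}$.
\ep

\begin{remark}
A reader who grants Conjecture~\ref{cone}, and wants only the statement in
\cite{am}, can omit the second variation and the summation by parts. Indeed,
scale $\g$ and $r$ so that $\|\g\|=1$. Then $c=\hat f(n)$, and
$-g\sim\log(c\g^2)$ for a suitable branch. Since $\Re\la g\g,\g\ra=0$, this
gives the identity of Agler and McCarthy,
\[
\int|\g|^2\log|\g|^2=-\log\hat f(n).
\]
If $f$ is extremal, then $\hat f(n)\ge2/e$, so Conjecture~\ref{cone} makes $\g$
a binomial. One then finishes with \eqref{eqkey}, as above.
\end{remark}

\section{Critical points of the entropy}
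\label{secent}

Let $\g\in V$ have degree $n$ and all its zeros on $\T$, and let
$[\log|\g|^2]$ be the compression to $\PP$ of multiplication by $\log|\g|^2$.
In \cite[Section 8]{am} it is shown that if $\g$ has distinct zeros and locally
minimizes $\int|\g|^2\log|\g|^2$ among such polynomials, with no constraint on
the norm, then
\begin{equation}
\label{eqent}
[\log|\g|^2]\,\g=-\g,\qquad[\log|\g|^2]\ge-3 .
\end{equation}
It is left open there whether $e^{-1}(1+z^n)$ is the only solution with
$\g(0)>0$. It is.

\begin{prop}
Let $\g\in V$ have all its zeros on $\T$, with $\g(0)>0$. If \eqref{eqent}
holds, then $\g(z)=e^{-1}(1+z^n)$.
\end{prop}

\bp
The function $g=-1-2\log\g$ lies in the Hardy space $H^2$, and
$\Re g=-1-\log|\g|^2$ on $\T$. It satisfies \eqref{eqfirst} with $c=e$, and the
inequality in \eqref{eqent} is \eqref{eqsecond}. For $x\in V$ the product
$\g\bar x$ is real on $\T$, so the equation in \eqref{eqent} gives
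$\Re\la g\g,x\ra=\int(\Re g)\,\g\bar x=0$. Thus $r=P_n(g\g)$ belongs to $iV$.
By Lemma~\ref{lemrigid}, $\g=\g(0)(1+z^n)$ and $-1-2\log\g(0)=1$.
\ep

This does not give a new proof of Conjecture~\ref{cone}, since it does not
exclude minimizers with multiple zeros.

\end{document}
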